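# Counting elliptic curves with level structure over number fields

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $K$ be a number field and let $G\le \mathrm{GL}_2(\mathbb Z/m\mathbb Z)$ contain $-I$. We prove an asymptotic formula $cX^a(\log X)^b$ for the number of elliptic curves over $K$ with $j\ne0,1728$, naive height at most $X$, and mod $m$ Galois image in $G$. The exponents are read off from the cusps and elliptic points of the modular curve. In particular, we count curves with a cyclic $m$-isogeny for every $m$ over every number field. This proves the stacky Batyrev–Manin conjecture for the naive height on the genus zero curves $\mathscr X_0(m)$, previously known for all of them only over $\mathbb Q$. The main ingredient is an asymptotic formula on the projective line with three half points.

## 1. Introduction

### 1.1. Motivation and setup

Over $\mathbb Q$, elliptic curves with a cyclic $m$-isogeny have now been counted for every $m$. The work was done a few levels at a time, because the elliptic points of a modular curve allow unbounded cancellation in the Weierstrass coefficients. We treat this cancellation for all modular curves and all number fields at once.

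Normalize the absolute values of $K$ to satisfy the product formula, and write $|\mathfrak a|$ for the norm of an ideal. For $E:y^2=x^3+a_4x+a_6$, put $o_\mathfrak p=\min(\operatorname{ord}_\mathfrak p(a_4)/2,\operatorname{ord}_\mathfrak p(a_6)/3)$ and $H_\infty=\prod_{v\mid\infty}\max(|4a_4^3|_v,|27a_6^2|_v)$. The **height** and **twist height** are
$$\operatorname{ht}(E)=H_\infty\prod_\mathfrak p|\mathfrak p|^{-12\lfloor o_\mathfrak p/2\rfloor},\qquad \operatorname{twht}(E)=H_\infty\prod_\mathfrak p|\mathfrak p|^{-6\lfloor o_\mathfrak p\rfloor}.$$
For $K=\mathbb Q$ these agree with the definitions of Molnar [Mo]. *All elliptic curves below have $j\neq0,1728$.* The excluded curves have extra twists, which can swamp the count [PPV].

Fix $G\le\mathrm{GL}_2(\mathbb Z/m\mathbb Z)$ with $-I\in G$, and let $X_G$ be its modular curve over $K$, possibly disconnected. The $K$-points above $j(E)$ correspond to the cosets of $G$ fixed by the image of the mod $m$ representation $\rho_{E,m}$.

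Let $N_G(X)$ count the $K$-isomorphism classes of $E$ with $\operatorname{ht}(E)\le X$ whose image is conjugate into $G$. Let $\widetilde N_G(X)$ count pairs $(E,x)$ with $\operatorname{ht}(E)\le X$ and $x\in X_G(K)$ above $j(E)$. Define $N_G^{\rm tw}$ and $\widetilde N_G^{\rm tw}$ in the same way, using quadratic twist classes and the twist height.

All geometric components of $X_G$ have the same degree $\mu$ over the $j$-line. They also have the same numbers $e_2,e_3,e_\infty$ of elliptic points of orders $2,3$ and of cusps. Call a component **rational** if it is isomorphic to $\mathbb P^1_K$. If there is one, Riemann–Hurwitz gives
$$k:=e_2+e_3+e_\infty-2=(\mu+3e_2+2e_3)/6.\tag{1.1}$$
Let $r_n$ be the largest number of Galois orbits of elliptic points of order $n$ on a rational component.

### 1.2. Results

**Theorem 1.1.** *Either $N_G$ vanishes identically, or*
$$N_G(X)\sim cX^a(\log X)^b$$
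*for some $c>0$. If $X_G$ has no rational component, then $(a,b)=(1/6,0)$. Otherwise the exponents are as follows.*

| case | $a$ | $b$ |
|---|---|---|
| $k=1,\ \mu=1$ | $5/6$ | $0$ |
| $k=1,\ \mu=3$ | $1/2$ | $0$ |
| $k=1,\ \mu\in\{2,4,6\}$ | $1/3$ | $r_3$ |
| $k=2$ | $1/6$ | $r_2+1$ |
| $k\ge3$ | $1/6$ | $0$ |

*The same holds, with its own constant, for $\widetilde N_G$. If $\det G$ is the image of the mod $m$ cyclotomic character of $K$, it also holds for the count of curves with $\pm\rho_{E,m}(\mathrm{Gal}_K)$ conjugate to $G$ itself.*

**Corollary 1.2.** *The number of elliptic curves over $K$ of height at most $X$ admitting, or equipped with, a cyclic $m$-isogeny is identically zero or asymptotic to $cX^a(\log X)^b$, where $c>0$ and:*

| $m$ | $1$ | $2$ | $3$ | $4$ | $5$ | $6,7,8,9$ | $\ge10$ |
|---|---|---|---|---|---|---|---|
| $a$ | $5/6$ | $1/2$ | $1/3$ | $1/3$ | $1/6$ | $1/6$ | $1/6$ |
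| $b$ | $0$ | $0$ | $1$ | $0$ | $4-[K(i):K]$ | $1$ | $0$ |

Darda and Han [DH] computed the exponents that the Darda–Yasuda conjecture predicts for the genus zero curves $\mathscr X_0(m)$ over any number field, and verified them over $\mathbb Q$. Their exponents agree with ours, so the conjecture holds for these stacks over every $K$. (Their height omits the constants $4$ and $27$, which changes nothing in our proofs.)

Theorem 1.1 has new cases over $\mathbb Q$ as well. For example, the curves whose discriminant is a cube are parameterized by $j=t^3$. Here $k=2$ and $r_2=2$, so their number is asymptotic to $cX^{1/6}(\log X)^3$.

**Theorem 1.3.** *Suppose $X_G$ has a rational component. Then $N^{\rm tw}_G(X)$ and $\widetilde N^{\rm tw}_G(X)$ are asymptotic to positive multiples of $X^{1/(3k)}(\log X)^{b'}$ in each of the following cases:*

- (a) *$k=1$ and $e_2=0$, with $b'=r_3$;*
- (b) *$k=2$, with $b'=r_2$;*
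- (c) *$k\ge4$ and $e_2,e_3\le2$, with $b'=0$.*

This covers every $X_0(m)$ of genus zero with $m\ge3$. Both theorems rest on Theorem 5.1, which counts points on stacky lines. The following is a special case.

**Corollary 1.4.** *The number of coprime integer pairs $(a,b)$ with $ab(a+b)\neq0$ and*
$$\max(|a|,|b|)\operatorname{sqf}(a)\operatorname{sqf}(b)\operatorname{sqf}(a+b)\le B$$
*is asymptotic to $cB^{1/2}(\log B)^3$ for some $c>0$. Here $\operatorname{sqf}$ is the positive squarefree part.*

We obtain leading terms only. We do not treat groups without $-I$, where irregular cusps lead to squarefree values of binary forms of large degree.

### 1.3. Our approach

We follow Molnar–Voight [MV] and Molnar [Mo] in counting twist classes first and then summing over twists. When $\mu>12$ that sum converges for simple reasons, so the substance lies in the curves with $\mu\le12$ and elliptic points. There are four steps.

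1. We express the twist height through the square part of one binary form and the cube part of another.
2. When these parts are small, we fix them and count lattice points.
3. When they are large, we fix their cofactors and count points on covers of the line. For $e_2=3$ and $k=2$ the covers are conics, and both ranges contribute to the main term.
4. We sum over twists, and invert Burnside's table of marks to pass from curves equipped with a structure to curves admitting one.

### 1.4. Contents

Section 2 reviews earlier work, and Section 3 collects counting lemmas. Section 4 studies the conics, and Section 5 counts points on stacky lines. Sections 6 and 7 treat twist classes and isomorphism classes.

## 2. Previous results

Over $\mathbb Q$, Harron and Snowden [HS] found the growth rate for each torsion group. Cullinan, Kenney and Voight [CKV] gave asymptotics for torsion-free level structures without irregular cusps. For isogenies, Boggess and Sankar [BS] found many growth rates. Asymptotics are due to [PPV] for $m=3$, [PoS] for $m=4$, [MV] for $m=7$, [Mo] for all $m>5$, and [AHPP] for $m=5$. These asymptotics have error terms, which ours lack.

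Over number fields, Bruin and Najman [BN] and Phillips [Ph] treat modular curves that are weighted projective stacks. Phillips obtains Corollary 1.2 for $m\in\{1,2,4,6,8,9,12,16,18\}$. To our knowledge, the cases $m\in\{3,5,7,10,13,25\}$ were open for general $K$.

The line with three half points was proposed as a test case by Ellenberg, Satriano and Zureick-Brown. Nasserden and Xiao [NX], and independently Le Boudec, found the order of magnitude in Corollary 1.4.

We borrow several ideas. The division into a lattice range and a conic range appears in [LB, NX]. Heath-Brown [HB] splits the points of a conic into lattices. Our character sum is modeled on Friedlander–Iwaniec [FI], with a bilinear estimate in the style of [FIMR]. Lemma 3.2 is a soft variant of Thunder's count for twisted heights [Th].

## 3. Technical preliminaries

In this section we prove a uniform version of Schanuel's theorem, and we bound the number of points at which a binary form has a large square or cube factor.

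### 3.1. Points on the projective line

Let $\|\cdot\|_v$ be the maximum norm at finite places, the Euclidean norm at real places, and its square at complex places. For points $x,x'$ with coordinate vectors $\xi,\xi'$, put $H(x)=\prod_v\|\xi\|_v$ and
$$\operatorname{dist}_v(x,x')=\frac{|\xi\wedge\xi'|_v}{\|\xi\|_v\|\xi'\|_v}\le1.$$

The letter $S$ denotes a finite set of places containing the archimedean ones, and $K_S=\prod_{v\in S}K_v$. We give $\mathbb P^1(K_S)$ its rotation-invariant probability measure. A **cutoff** is a bounded, nonnegative, almost everywhere continuous function on some $\mathbb P^1(K_S)$. A **weight** is a cutoff bounded away from zero.

For $g\in\mathrm{GL}_2(\mathbb A_K)$, put
$$H_g(x)=\prod_v\|g_v\xi\|_v\,|\det g_v|_v^{-1/2},\qquad\lambda(g)=\min_{x\in\mathbb P^1(K)}H_g(x).$$
Let $[x]_g$ be the class of the fractional ideal generated locally by the coordinates of $g_\mathfrak p\xi$, and write $[x]=[x]_1$.

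**Lemma 3.1.** *Let $d_v\in(0,1]$, with almost all $d_v=1$. Consider a set of points with $H_g(x)\le R$ such that, for each $v$, the points $g_vx$ lie in a set of diameter at most $d_v$. It has $O_K(1+R^2\prod d_v)$ elements.*

*Proof.* For distinct points, the product formula gives
$$\prod_v\operatorname{dist}_v(g_vx,g_vx')=\frac1{H_g(x)H_g(x')}\ge R^{-2}.$$
At one archimedean place $v_0$, cut the set into $O(1+R^2\prod d_v)$ pieces of diameter less than $d_{v_0}/(R^2\prod d_v)$. Each piece contains at most one point. ∎

**Lemma 3.2.** *We have $\lambda(g)\ll_K1$. There is $c_K>0$ such that, for each cutoff $\varphi$,*
$$\#\{x:H_g(x)^2\le R^2\varphi(g_Sx)\}=\Big(c_K\int\varphi+o(1)\Big)R^2$$
*as $R\lambda(g)\to\infty$, uniformly in $g$. The main term is shared equally among the values of $[x]_g$.*

*Proof.* Enlarge $S$ so that $\mathcal O_S$ is principal. Multiply $g$ on the right by an element of $\mathrm{GL}_2(K)$ and by a central idele; this only permutes the ideal classes. We can thus arrange that $g_\mathfrak p\in\mathrm{GL}_2(\mathcal O_\mathfrak p)$ off $S$, that $|\det g_v|_v\asymp1$ on $S$, and that $\prod|\det g_v|_v=1$.

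Points now correspond to primitive vectors $z$ of $\Lambda=g_S\mathcal O_S^2$ modulo units, and $H_g=\prod_{v\in S}\|z_v\|_v$. The covolume of $\Lambda$ is fixed, so Minkowski's argument gives $\lambda:=\lambda(g)\ll1$.

Let $d=[K:\mathbb Q]$. Schanuel's fundamental domain for the units [Sc] gives a bounded set $\mathcal F\subset K_S^2$ with null boundary, independent of $g$. Up to a fixed multiplicity, we must count primitive vectors in $R^{1/d}\mathcal F$, where only the archimedean coordinates are dilated. The volume of $\mathcal F$ is proportional to $\int\varphi$. The ideal classes cut $\mathcal F$ into pieces of equal volume, since scalars in $K_S^\times$ of module one permute the classes transitively.

Choose a basis $z,z'$ of $\Lambda$ with $z$ of height $\lambda$. After multiplying by units, $z$ has size $\asymp1$ at the finite places and Euclidean length $\asymp\lambda^{1/d}$ at the others, and $\det(z,z')=\det g_S$. Subtracting a $K_S$-multiple of $z$ from $z'$ gives $z''$ with $\|z''_v\|_v\asymp\|z_v\|_v^{-1}$.

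If $\mathcal D$ is a bounded fundamental domain for $K_S/\mathcal O_S$, then $\mathcal Dz+\mathcal Dz''$ is one for $\Lambda$. We may take $\mathcal D$ as small as we please at the finite places. The archimedean diameter of this domain is then $O(\lambda^{-1/d})=o(R^{1/d})$. So the number of lattice points is asymptotic to the volume divided by the covolume, both for $\Lambda$ and for each fixed $\mathfrak c\Lambda$.

Sieve by the primes of norm at most $W$. By Lemma 3.1, the number of surviving imprimitive vectors is
$$\ll\sum_{H_g(x)\le R/W}R/H_g(x)\ll R/\lambda+R^2/W.$$
Let $W\to\infty$. ∎

### 3.2. Power-free parts of binary forms

Let $F=F_1\cdots F_r$ be a separable binary form of degree $e$, with $F_i$ irreducible of degree $f_i$. Attach an exponent $n_i\in\{2,3\}$ to each factor. We choose coordinates so that each $F_i(t,1)$ is monic of degree $f_i$, and put
$$L=K[\theta]=K[t]/F(t,1)=\prod L_i.$$
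Take $S$ large enough that $2$ and the discriminant are $S$-units, the $F_i$ are $S$-integral, and $\mathcal O_S$ and each $\mathcal O_{L_i,S}$ are principal.

For $x=(a:b)$ not a root of $F$, with $a,b$ coprime in $\mathcal O_S$, write $F_i(a,b)\mathcal O_S=\mathfrak d_i\mathfrak m_i^{n_i}$ with $\mathfrak d_i$ free of $n_i$-th powers. Put
$$\rho_i(x)=\prod_{v\in S}\frac{|F_i(a,b)|_v}{\|(a,b)\|_v^{f_i}}\ll1,\qquad U_i(x)=\Big(\frac{H(x)^{f_i}}{|\mathfrak d_i|}\Big)^{1/n_i}=\frac{|\mathfrak m_i|}{\rho_i^{1/n_i}}.$$
Thus $1\ll U_i\le H^{f_i/n_i}$. Enlarging $S$ multiplies $U_i$ by a weight. We write $\mathfrak d,\mathfrak m,\rho$ for the products over $i$.

A **box** is the set of $x$ for which $H(x)$ and the $U_i(x)$ lie in given dyadic ranges, of sizes $T$ and $U_i$.

Call an ideal of $\mathcal O_{L,S}$ **admissible** if it has at most one prime factor above each prime of $\mathcal O_S$, and that factor has degree one. The ideal $(a-\theta b)$ is admissible. By Hensel's lemma, roots of $F$ modulo $\mathfrak m^n$ correspond to admissible ideals of norm $\mathfrak m$.

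**Lemma 3.3.** *The number of points in a box is*
$$\ll\prod U_i\cdot\Big(1+T^2\prod U_i^{-n_i}\Big).$$
*If we also require $\rho\le\sigma$, the bound gains a factor $\sigma^{1/4}$. If we instead require $\mathfrak e\mid\mathfrak d$ for a given squarefree $\mathfrak e$, we may replace $T^2$ by $T^2/|\mathfrak e|$ at the cost of a factor $|\mathfrak e|^\epsilon$.*

*Proof.* Fix the dyadic size $2^{-h_{i,v}}$ of each local factor of $\rho_i$. Then $|\mathfrak m_i|\asymp U_i2^{-\sum_vh_{i,v}/n_i}$. Counting ideals of $L_i$, the number of choices of $\mathfrak m_i$ with a root modulo $\mathfrak m_i^{n_i}$ is at most a constant times this quantity.

These choices confine $x$ to a residue class modulo $\prod\mathfrak m_i^{n_i}$. At $v\in S$, they confine it to $O(1)$ sets of diameter $\ll2^{-\sum_ih_{i,v}}$. The product of all the diameters is $\ll\prod U_i^{-n_i}$. Apply Lemma 3.1 and sum the geometric series in the $h_{i,v}$; this also gives the second claim. For the third, choose a root modulo $\mathfrak e$ as well, and multiply the modulus by $\mathfrak e$. ∎

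**Lemma 3.4.** *If all $n_i=n$ and $e\ge2$, there are $O(D^{1+\epsilon}T^{2/n^{e-1}+\epsilon})$ points with $H(x)\le T$ and $|\mathfrak d|\le D$.*

*Proof.* Write $a-\theta b=\delta z^n$ with $\delta$ free of $n$-th powers. Modulo $n$-th powers of units there are $O(D^{1+\epsilon})$ choices of $\delta$, and we may take $|\delta|_w\gg1$ at all places above $S$. Then $z\in\mathbb P(L)$ has height $\ll T^{1/n}$ and lies on the curve $\delta z^n\in K+K\theta$.

Geometrically, this curve is the preimage, under the $n$-th power map of $\mathbb P^{e-1}$, of a line meeting the coordinate hyperplanes in distinct points. It is therefore integral of degree $n^{e-2}$. An integral projective curve of degree $d$ has $O(Y^{2/d+\epsilon})$ points over $K$ of height at most $Y$, uniformly in the curve [PS, Theorem 1.8]. ∎

We also need two standard mean values. Let $f(\mathfrak a)=\prod_{\mathfrak p\mid N\mathfrak a}f(\mathfrak p)$, where $0<f(\mathfrak p)=1+O(1/|\mathfrak p|)$.

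**Lemma 3.5.** *Sum over admissible ideals $\mathfrak a=(\mathfrak a_i)$, or over squarefree admissible ideals.*

- (a) *As $\min Y_i\to\infty$, we have $\sum_{|\mathfrak a_i|\le Y_i}f(\mathfrak a)\sim c(f)\prod Y_i$, where $c(f)>0$ is an absolutely convergent Euler product. Inserting a fixed nontrivial Hecke character of finite order makes the sum $o(\prod Y_i)$.*
- (b) *There are $C,\eta_0>0$ such that, for a nontrivial quadratic Hecke character $\chi$ of $L_j$ with conductor $\mathfrak f$,*
$$\sum_{|\mathfrak a_j|\le Y,\ (\mathfrak a_j,\mathfrak c)=1}f(\mathfrak a_j)\chi(\mathfrak a_j)\ll|\mathfrak f|^C|\mathfrak c|^\epsilon Y^{1-\eta_0}.$$
*The same bound holds for the sum over all ideals.*

*Proof.* Each Dirichlet series is a product of Hecke $L$-functions and an Euler product that converges absolutely for $\operatorname{Re}s_i>1/2$. Use the convexity bound and Perron's formula. ∎

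## 4. A family of conics

In this section $F$ is cubic and all $n_i=2$. We parameterize the points with a given squarefree part, and estimate how often such points exist.

### 4.1. Parameterization

Put $F_0(t)=F(t,1)$. Let $\delta$ run over representatives, modulo squares of units, of the elements of $\mathcal O_{L,S}$ whose norm generates a squarefree ideal $\mathfrak d$. The coefficient of $\theta^2$ in $\delta z^2$ is
$$q_\delta(z)=\operatorname{Tr}(\delta z^2/F_0'(\theta)).$$
This is a ternary quadratic form whose discriminant generates $\mathfrak d$. On the conic $C_\delta:q_\delta=0$, the equation $\delta z^2=a-\theta b$ defines a map $\pi_\delta:C_\delta\to\mathbb P^1$ of degree four.

Let $\mathfrak P\mid\delta$ lie over $\mathfrak p$, and write $L\otimes K_\mathfrak p=K_\mathfrak p\times L'$ accordingly. Then $q_\delta=\varpi z_1^2+q'(z')$, with $\varpi$ a uniformizer and $q'$ unimodular. A primitive zero has $z'\not\equiv0\pmod{\mathfrak p}$.

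Hence primitive zeros $z$ give coprime pairs $(a,b)$, and $\mathfrak d(x)=\mathfrak d$. Every $x$ that is not a root arises from exactly $2^{r-1}[\mathcal O_S^\times:\mathcal O_S^{\times2}]$ pairs $(\delta,z)$ with $z\in C_\delta(K)$.

A direct computation gives $-\det q'=N_{L'/K_\mathfrak p}(\delta)/F_0'(\theta)$ up to squares, where $F_0'(\theta)$ is taken in the factor $K_\mathfrak p$. So $C_\delta$ is soluble at $\mathfrak p$ exactly when
$$s_\mathfrak P(\delta):=\Big(\frac{F_0'(\theta)\,N\delta/\delta}{\mathfrak P}\Big)=1.\tag{4.1}$$

A **marked conic** is a $C_\delta$ with a $K$-point, together with a choice of one of the two lines in its reduction at each $\mathfrak p\mid\mathfrak d$. For a $K$-point, let $\mathfrak e$ be the product of the primes at which it reduces to the other line. The **type** $\tau$ of $\delta$ is its class in $(L\otimes K_S)^\times$ modulo squares. There are finitely many types.

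**Lemma 4.1.** *Each marked conic has a parameterization by $y\in\mathbb P^1$ and an element $g\in\mathrm{GL}_2(\mathbb A_K)$ such that the image $x$ of $y$ satisfies*
$$H(x)^{1/2}=|\mathfrak d|^{1/2}|\mathfrak e|^{-1}H_g(y)^2\psi_\tau(g_Sy),\qquad x=\pi_\tau(g_Sy)\ \text{ in }\mathbb P^1(K_S).$$
*The continuous weight $\psi_\tau$ and the degree four map $\pi_\tau$ depend only on the type. A prime $\mathfrak p\mid\mathfrak d$ divides $\mathfrak e$ exactly when $g_\mathfrak py\equiv(1:0)\pmod{\mathfrak p}$.*

*Proof.* Parameterize the conic by $z=A(s^2,st,t^2)$ with $A\in\mathrm{GL}_3(K)$. Any two such parameterizations over a field differ by a scalar and a linear substitution in $(s,t)$.

For $\mathfrak p\notin S$, the conic is $\mathcal O_\mathfrak p$-equivalent to $z_0z_2=z_1^2$ or, if $\mathfrak p\mid\mathfrak d$, to $z_0z_2=\varpi z_1^2$ with marked line $z_0=0$. Therefore
$$A=c_\mathfrak pM_\mathfrak p\operatorname{Sym}^2g_\mathfrak p,$$
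where $M_\mathfrak p$ lies in $\mathrm{GL}_3(\mathcal O_\mathfrak p)$ or in $\mathrm{GL}_3(\mathcal O_\mathfrak p)\operatorname{diag}(\varpi,1,1)$, respectively. Almost all $g_\mathfrak p$ may be taken trivial.

For primitive $(s,t)$, the vector $(\varpi s^2,st,t^2)$ is primitive and reduces to the marked line unless $\mathfrak p\mid t$. If $\mathfrak p\mid t$, it is $\varpi$ times a primitive vector on the other line. Let $\xi$ represent $y$, and eliminate $c_\mathfrak p$ by taking determinants. This gives
$$\|\delta z^2\|_\mathfrak p^{1/2}=\|z\|_\mathfrak p=|\det A|_\mathfrak p^{1/3}\,|\mathfrak d|_\mathfrak p^{-1/3}\,|\mathfrak e|_\mathfrak p\,\frac{\|g_\mathfrak p\xi\|_\mathfrak p^2}{|\det g_\mathfrak p|_\mathfrak p}.$$

For $v\in S$, write $\delta=\delta_v\nu_v^2$, where $\delta_v$ is a fixed representative of the type. Then $\nu_vA=c_vM_v\operatorname{Sym}^2g_v$, where $M_v$ is a fixed parameterization of $C_{\delta_v}$. Taking determinants again, $\|\delta z^2\|_v^{1/2}$ equals
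$$|\det A|_v^{1/3}\,|N\delta|_v^{1/6}\,\frac{\|g_v\xi\|_v^2}{|\det g_v|_v}$$
times a fixed positive continuous function of $g_vy$. Multiply over all places, using $\prod_{v\in S}|N\delta|_v=|\mathfrak d|$. ∎

### 4.2. An upper bound

For each root $\theta_j\in K$ of $F$, let $F^{(j)}$ be the quadratic cofactor. Let $Z_j$ be the set of $x$ for which $F^{(j)}(a,b)/F^{(j)}(\theta_j,1)$ is a square, and put $Z=\bigcup Z_j$.

Call $\delta$ **special** if some $K$-point of $C_\delta$ maps to a root $\theta_j$. Taking norms from the algebra of $F^{(j)}$ shows that $\pi_\delta(C_\delta(K))\subset Z_j$ in this case. For special $\delta$, and for points of $Z_j$, we have $\mathfrak d_i=1$ for all $i\ne j$.

**Lemma 4.2.** *Let $D=\prod D_i$ and $\lambda\ll1$. There are $O(\lambda D)$ nonspecial marked conics with $|\mathfrak d_i|\asymp D_i$ and $\lambda(g)\le\lambda$. In particular, there are $O(D)$ without the condition on $\lambda(g)$.*

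*Proof.* Choose $y$ with $H_g(y)\le\lambda$. Its image $x$ is not a root, and $H(x)\ll\lambda^4D/|\mathfrak e|^2$. The pair $(x,\mathfrak e)$ determines the marked conic up to $O(1)$ choices.

Fix the dyadic size $T\ll\lambda^4D$ of $H(x)$, so that $|\mathfrak e|\ll(D/T)^{1/2}$. Then $x$ lies in $O(1)$ boxes, with $\prod U_i\asymp(T^3/D)^{1/2}$. Lemma 3.3 allows $O((TD)^{1/2}|\mathfrak e|^{\epsilon-1})$ points for each $\mathfrak e$. The sum over $\mathfrak e$ is $O(D(T/D)^{1/4})$, and the sum over $T$ is $O(\lambda D)$. ∎

### 4.3. A character sum

**Lemma 4.3.** *Fix $\eta>0$, a function $f$ as in Lemma 3.5, and a type whose conics are soluble over $K_S$. Suppose $D=\prod D_i\to\infty$ with every $D_i\ge D^\eta$. Then the sum of $f(\mathfrak d)$ over marked conics of that type with $|\mathfrak d_i|\le D_i$ is asymptotic to $c'c(f)D$. Here $c'>0$ is independent of $f$.*

*Proof.* By Hasse–Minkowski and (4.1), the number of markings attached to $\delta$ is
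$$\prod_{\mathfrak P\mid\delta}(1+s_\mathfrak P(\delta))=\sum_{\mathfrak a\mathfrak b=(\delta)}s_\mathfrak a(\delta),\qquad s_\mathfrak a=\prod_{\mathfrak P\mid\mathfrak a}s_\mathfrak P.$$
Hilbert reciprocity gives $s_\mathfrak a(\delta)=s_\mathfrak b(\delta)$. The terms $\mathfrak a=1$ and $\mathfrak b=1$ give the main term, by Lemma 3.5(a), once the type is detected with characters. We show that the other terms save a power of $D$.

Discard the $\delta$ having some $|\mathfrak d_i|<D^{\eta/2}$. Split the norms of all $\mathfrak a_i,\mathfrak b_i$ into intervals of ratio $1+D^{-\eta_1}$. For small $\eta_1>0$, this removes the conditions $|\mathfrak a_i\mathfrak b_i|\le D_i$ with error $O(D^{1-\eta_1+\epsilon})$. It suffices to save a power of $D$ independent of $\eta_1$ in each piece.

Choose a generator $\alpha$ of each $\mathfrak a$, put $\beta=\delta/\alpha$, and fix the types of $\alpha$ and $\beta$. Then
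$$s_\mathfrak a(\delta)=s_\mathfrak a(\alpha)\chi_\mathfrak a(\beta),\qquad\chi_\mathfrak a(\beta)=\prod_{\mathfrak P\mid\mathfrak a}\ \prod_{\mathfrak Q\mid N\mathfrak P,\ \mathfrak Q\ne\mathfrak P}\Big(\frac\beta{\mathfrak Q}\Big).$$
We regard $\chi_\mathfrak a$ as a Dirichlet character modulo $N\mathfrak a$. It then also enforces the coprimality of $N\mathfrak a$ and $N\mathfrak b$.

Say that $i$ and $j$ are *linked* if $i\ne j$ or $f_i>1$. In that case $\chi_{\mathfrak a_i}$, restricted to $L_j$, is nonprincipal above every prime dividing $N\mathfrak a_i$. Summing such a character over the generators of an ideal, modulo squares of units, gives either zero or a multiple of a ramified Hecke character. So Lemma 3.5(b) applies to it, also with a prescribed type.

After possibly exchanging $\mathfrak a$ and $\mathfrak b$, there are linked $i,j$ with $\mathfrak a_i\ne1$ and $Y\asymp|\mathfrak b_j|\gg D^{\eta/4}$. Indeed, we may assume $|\mathfrak b_1|\gg D^{\eta/4}$. If $j=1$ fails, then $f_1=1$ and $\mathfrak a=\mathfrak a_1\neq1$, so $\mathfrak b_2=(\delta_2)$ works.

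Suppose all $\mathfrak a_i$ linked to $j$ have norm at most $D^{\eta_2}$, where $\eta_2$ is small in terms of $\eta$. Then the sum over $\beta_j$ saves a power, by Lemma 3.5(b).

Otherwise some linked $\mathfrak a_i$ has norm $\asymp A>D^{\eta_2}$. Fixing the other variables leaves a bilinear sum
$$\Sigma=\sum_{\mathfrak a_i}\sum_{\beta_j}c_1(\mathfrak a_i)c_2(\beta_j)\chi_{\mathfrak a_i}(\beta_j),\qquad c_1,c_2\ll D^\epsilon.$$
Apply Hölder's inequality with exponent $h$ to the outer sum. Group the products of $h$ values of $\beta_j$ into a variable $\gamma$ of norm $\ll Y^h$, and apply Cauchy's inequality in $\gamma$. We obtain
$$|\Sigma|^h\ll D^\epsilon A^{h-1}Y^{h/2}\Big(\sum_{\mathfrak a_i,\mathfrak a_i'}\Big|\sum_\gamma\chi_{\mathfrak a_i}\chi_{\mathfrak a_i'}(\gamma)\Big|\Big)^{1/2}.$$
The character is nonprincipal unless $N\mathfrak a_i=N\mathfrak a_i'$. So the double sum is $\ll D^\epsilon(AY^h+A^{O(1)}Y^{h(1-\eta_0)})$. For $h$ large in terms of $\eta$, this gives $\Sigma\ll D^\epsilon A^{1-1/(2h)}Y$, as required. ∎

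## 5. Counting points on stacky lines

In this section all $n_i$ equal $n$. We assume that either $n=2$ and $e\le3$, or $n=3$ and $e\le2$. Put $U=\prod U_i$ and
$$\mathcal H(x)=H(x)^2/U(x)^{n-1}.$$
Then $\mathcal H\gg H^{1/2}$. When $e=3$ we have $\mathcal H=(H|\mathfrak d|)^{1/2}$, so Corollary 1.4 follows from the next theorem.

**Theorem 5.1.** *For each cutoff $\varphi$ with $\int\varphi>0$, there is $c>0$ such that*
$$\#\{x\in\mathbb P^1(K):F(x)\ne0,\ \mathcal H(x)\le B\varphi(x)\}\sim cB(\log B)^r.$$
*If $e\le2$ and $\varphi$ is defined on $\mathbb P^1(K_S)$, the ideal class $[x][\mathfrak m(x)]$ is equidistributed among these points.*

*Proof.* The case $r=0$ is Lemma 3.2. Otherwise enlarge $S$ so that $\varphi$ is defined on $\mathbb P^1(K_S)$, and put $\ell=\log B$. We treat $e\le2$ first, with $Z$ empty, and then $e=3$; the two arguments are given together.

**Step 1: upper bounds.** We claim that a box with $Y=T^2/U^{n-1}$ contains $O(Y)$ points outside $Z$.

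If $U^n\ll T^2$, this is Lemma 3.3. That condition is automatic for $e\le2$. Otherwise $e=3$ and $U>T$. Then $D=T^3/U^2<T$ and $Y=(TD)^{1/2}$. Each point outside $Z$ lies on a nonspecial marked conic, with $\mathfrak e=1$ and $H_g(y)^2\ll(T/D)^{1/2}$. Lemmas 4.2 and 3.1 give $O(D(T/D)^{1/2})=O(Y)$ points, proving the claim.

There are $O(\ell^r)$ boxes for each dyadic $Y\ll B$. Thus $O(B\ell^r)$ points outside $Z$ have $\mathcal H\ll B$.

Now impose $\rho\le\sigma$. In the first range we gain $\sigma^{1/4}$. In the second, for some $v\in S$ the point $g_vy$ lies within $O(\sigma^{1/(2\#S)})$ of one of finitely many points. So the box contains $O(D+\sigma^{1/(2\#S)}Y)$ such points. Since $D=Y(Y/U)^{1/2}$ and $U>Y$, the terms $D$ sum to $O(B\ell^{r-1})$.

It therefore suffices to count points outside $Z$ when $\varphi$ vanishes on $\{\rho<\sigma\}$. The resulting constants increase to a finite limit as $\sigma\to0$.

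**Step 2: the set $Z$.** Each $Z_j$ is the image of a double cover $\mathbb P^1\to\mathbb P^1$. The cover is branched at the roots of $F^{(j)}$ and has two rational points above $\theta_j$. Up to a weight, $\mathcal H$ pulls back to the function $\mathcal H$ attached to the split quadratic form vanishing at these two points.

By the case $e=2$, the set $Z_j$ contributes $(c_j+o(1))B\ell^2$ with $c_j\ge0$. This is negligible if $r=3$. If $r=2$, there is just one $Z_j$, and it adds to the leading constant. If $r=1$, then $Z$ is empty. In every case
$$\#\{x:\mathcal H(x)\le B\}\ll B(\log(2+B))^r.\tag{5.1}$$

**Step 3: two ranges.** By (5.1), we may ignore the points with $\mathcal H<B/\ell$. For the others put $t_i=\log U_i/\ell$. Then
$$\frac{\log|\mathfrak m_i|}\ell=t_i+o(1),\qquad\frac{\log|\mathfrak d_i|}\ell=u_i(t)+o(1),$$
where
$$u_i(t)=\frac{f_i}2\Big(1+(n-1)\sum_jt_j\Big)-nt_i.$$
So $t$ lies within $o(1)$ of the bounded polytope $\Pi=\{t_i\ge0,\ u_i(t)\ge0\}$.

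If $e\le2$, then $\Pi\subset\{\sum t_i\le1\}$. If $e=3$, the map $t\mapsto u$ is invertible and $1-\sum u_i=(\sum t_i-1)/2$.

By Step 1, the points outside $Z$ with $t$ in an $\epsilon$-neighborhood of a fixed hyperplane contribute $O(\epsilon B\ell^r)$. It therefore suffices to prove the following statements, for closed rectangles $Q$ and constants independent of $Q$.

- **(L)** If $Q$ lies in the interior of $\Pi\cap\{\sum t_i\le1\}$, the points with $(\log|\mathfrak m_i|/\ell)_i\in Q$ number $(c_1\operatorname{vol}Q+o(1))B\ell^r$, with $c_1>0$.
- **(C)** If $e=3$ and $Q\subset\{u_i>0,\ \sum u_i<1\}$, the points with $(\log|\mathfrak d_i|/\ell)_i\in Q$ number $(c_2\operatorname{vol}Q+o(1))B\ell^r$.

The remaining points of $Z$ have some $u_i=o(1)$, so they occur in neither count. Below, $\eta>0$ is small in terms of $Q$.

**Step 4: proof of (L).** Sum over the ideals $\mathfrak m_i$ and over the roots $x_0$ of $F$ modulo $\mathfrak q=\mathfrak m^n$ that are roots of $F_i$ modulo $\mathfrak m_i^n$.

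For $\mathfrak p\mid\mathfrak m$, move the $\mathfrak p$-adic lift of $x_0$ to $(1:0)$ by an element of $\mathrm{GL}_2(\mathcal O_\mathfrak p)$. Compose this with $\operatorname{diag}(1,\varpi^{-\operatorname{ord}_\mathfrak p\mathfrak q})$, and call the result $g_\mathfrak p$. Put $g_v=1$ elsewhere. Then
$$H_g(x)=H(x)\,|\mathfrak q|^{1/2}/|\mathfrak q_0|,$$
where $\mathfrak q_0$ is the largest divisor of $\mathfrak q$ modulo which $x\equiv x_0$.

We must count the $x$ with $\mathfrak q_0=\mathfrak q$, $\mathfrak m(x)=\mathfrak m$, and
$$H_g(x)^2\le R^2\varphi(x)\rho(x)^{1/n-1},\qquad R^2=B/|\mathfrak m|\ge B^\eta.$$

We first show that $R\lambda(g)$ exceeds a fixed power of $B$, apart from a negligible set of pairs $(\mathfrak m,x_0)$.

- If $x$ is the rational root of $F_j$, then $RH_g(x)\asymp B^{1/2}|\mathfrak m|^{(n-1)/2}|\mathfrak m_j|^{-n}$. This is at least a fixed power of $B$, since $u_j>0$ on $Q$.
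- If $x$ is not a root and $e\le2$, then $|\mathfrak q_0|\ll H(x)^2$, and so $H_g(x)\gg1$.
- Suppose $e=3$, $x$ is not a root, and $H_g(x)\le\lambda:=B^{-\eta/4}$. Let $\mathfrak k\mid\mathfrak m$ be minimal with $\mathfrak q/\mathfrak q_0$ dividing $\mathfrak k^2$. Then $\mathfrak m/\mathfrak k$ divides $\mathfrak m(x)$, and $H(x)\le\lambda|\mathfrak m|/|\mathfrak k|$. Hence $\mathcal H(x)\ll\lambda^2|\mathfrak m|/|\mathfrak k|$. For $|\mathfrak m|\asymp M$, (5.1) allows $O(B^\epsilon\lambda^2M)$ pairs $(x,\mathfrak k)$. Each determines $(\mathfrak m,x_0)$ up to $O(B^\epsilon)$ choices.

Each exceptional pair contributes $O(R^2)$ by Lemma 3.1, so their total is $O(B^{1-\eta/2+\epsilon})$.

The conditions $\mathfrak q_0=\mathfrak q$ and $\mathfrak m(x)=\mathfrak m$ are local. At $\mathfrak p\mid\mathfrak m$, they say that $g_\mathfrak px$ avoids $(0:1)$ modulo $\mathfrak p$ and $(1:0)$ modulo $\mathfrak p^n$. At the other primes outside $S$, they say that $\mathfrak p^n\nmid F(a,b)$.

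Impose them for $|\mathfrak p|\le W$. Lemma 3.2, with these primes added to $S$, and Lemma 3.5(a) give $(c_1(W)\operatorname{vol}Q+o(1))B\ell^r$ points. The local densities are positive. They equal $1+O(|\mathfrak p|^{-1})$ at $\mathfrak p\mid\mathfrak m$ and $1+O(|\mathfrak p|^{-2})$ elsewhere. So $c_1(W)$ has a positive limit as $W\to\infty$.

We have wrongly included two kinds of points.

First, we may have $\mathfrak q_0\neq\mathfrak q$. By Lemma 3.1 the number of such points is
$$\ll\sum_{\mathfrak p\mid\mathfrak m,\ |\mathfrak p|>W}(1+R^2/|\mathfrak p|),$$
which sums to $O(B\ell^r/W)+o(B)$.

Second, we may have $\mathfrak q_0=\mathfrak q$ but $\mathfrak p\mathfrak m\mid\mathfrak m(x)$ with $|\mathfrak p|>W$. The primes with $|\mathfrak p|\le B^{\eta/2}$ contribute $O(B^{\eta/2}+R^2/W)$ for each $(\mathfrak m,x_0)$. A larger prime forces $\mathcal H(x)\ll B^{1-\eta/2}$. Each $x$ occurs $O(B^\epsilon)$ times, so (5.1) disposes of these points.

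Letting $W\to\infty$ proves (L). When $\mathfrak q_0=\mathfrak q$ we have $[x]_g=[x]$, so Lemma 3.2 also gives the equidistribution statement.

**Step 5: proof of (C).** Every $\mathfrak d_i$ is nontrivial, so no $\delta$ is special. Up to a constant multiplicity, Lemma 4.1 reduces us to counting, on each marked conic, the points $y$ with $\mathfrak e=1$ and
$$H_g(y)^2\le R^2\,\frac{\varphi\circ\pi_\tau}{\psi_\tau}(g_Sy),\qquad R^2=B/|\mathfrak d|\ge B^\eta.$$
By Lemmas 4.2 and 3.1, the conics with $\lambda(g)<R^{-1/2}$ are negligible.

On the others, impose $\mathfrak p\nmid\mathfrak e$ for $|\mathfrak p|\le W$. Lemma 3.2 gives
$$\Big(c_Kf_W(\mathfrak d)\int\frac{\varphi\circ\pi_\tau}{\psi_\tau}+o(1)\Big)R^2,\qquad f_W(\mathfrak d)=\prod_{\mathfrak p\mid\mathfrak d,\ |\mathfrak p|\le W}\frac{|\mathfrak p|}{|\mathfrak p|+1}.$$
By Lemma 3.1, the number of wrongly included points is $O(\ell+R^2(f_W^*(\mathfrak d)-1))$, where
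$$f_W^*(\mathfrak d)=\prod_{\mathfrak p\mid\mathfrak d,\ |\mathfrak p|>W}(1+1/|\mathfrak p|).$$
Apply Lemma 4.3 to $f_W$, $f_W^*$ and $1$, and use partial summation. As $W\to\infty$, the constant $c(f_W)$ converges and $c(f_W^*)\to c(1)$. This proves (C), and the theorem. ∎

## 6. Estimates for twist classes

In this section we fix a rational component of $X_G$ and count its points by twist height.

### 6.1. The twist minimality defect

Let $\Phi_2,\Phi_3$ be the separable forms vanishing at the elliptic points of orders $2,3$. The map $j$ has ramification index $1$ or $3$ above $0$, and $1$ or $2$ above $1728$. So the twist class above $x=(a:b)$ has a model
$$a_4=\Phi_2\Phi_3P,\qquad a_6=\Phi_2^2\Phi_3Q,$$
where $\Phi_3P^3$ and $\Phi_2Q^2$ are coprime forms of degree $\mu$. By (1.1), the forms $a_4,a_6$ have degrees $2k,3k$.

Apply §3.2 to $\Phi_2\Phi_3$, with exponent $n$ on the factors of $\Phi_n$. Write $U$ and $V$ for the products of the $U_i$ over the factors of $\Phi_2$ and $\Phi_3$, respectively.

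For $S$ large and $\mathfrak p\notin S$, we have $o_\mathfrak p=\operatorname{ord}_\mathfrak p\Phi_2/2+\operatorname{ord}_\mathfrak p\Phi_3/3$, and at most one term is nonzero. Thus the **twist minimality defect** $\mathfrak t=\prod\mathfrak p^{\lfloor o_\mathfrak p\rfloor}$ satisfies
$$\mathfrak t=(a,b)^k\,\mathfrak m(x)\,\mathfrak t_S(x).\tag{6.1}$$
Here $\mathfrak t_S(x)$ is supported on $S$, and each of its exponents is locally constant in $x$ away from finitely many points.

At $v\in S$ we have
$$\max(|a_4|_v^3,|a_6|_v^2)\asymp|\Phi_2|_v^3|\Phi_3|_v^2\|(a,b)\|_v^\mu.$$
Multiplying the local factors gives a weight $w$ with
$$\operatorname{twht}(x)^{1/6}=\frac{H(x)^k}{w(x)\,U(x)V(x)}\gg H(x)^{\mu/6}.\tag{6.2}$$

### 6.2. The case $k\ge3$

**Proposition 6.1.** *If $k\ge3$, then $\sum_x\operatorname{twht}(x)^{-1/6}<\infty$.*

*Proof.* Put $Y=T^k/(UV)$. There are $(\log2T)^{O(1)}$ boxes for each $T$, so it suffices to bound each box by $Y$ times a negative power of $T$.

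Lemma 3.3 gives $O(UV+Y/T)$. This suffices if $UV\le T^{k/2-\eta}$, where $\eta=1/20$.

Otherwise put $J=T^{e_2/2+e_3/3}/(UV)$, so that $Y=T^{\mu/6}J$. The power-free parts of $\Phi_2$ and $\Phi_3$ have norms $O(J^2)$ and $O(J^3)$. From $e_2+e_3\le k+1$ we get
$$\mu/6\ge1+e_3/6,\qquad J\le T^{1/2-e_3/6+\eta}.$$
Lemma 3.4 now bounds the box in each case.

- If $e_3\ge2$, we get $J^3T^{2/3+\epsilon}\ll JT^{1+2\eta+\epsilon}$, whereas $Y\ge JT^{4/3}$.
- If $e_2\ge4$, we get $J^2T^{1/4+\epsilon}\ll JT^{3/4+\eta+\epsilon}$, whereas $Y\ge JT$.
- If $e_2=3$ and $e_3\le1$, then $J\le T^{1/3+\eta}$. We get $J^2T^{1/2+\epsilon}\ll JT^{5/6+\eta+\epsilon}$, and again $Y\ge JT$.

In the remaining case $UV\ll T^{4/3}$, which contradicts our assumption for large $T$. ∎

### 6.3. Asymptotics

**Proposition 6.2.** *In each case of Theorem 1.3, the number of points on the component with twist height at most $X$ is asymptotic to $cX^{1/(3k)}(\log X)^r$, with $c>0$. Here $r$ is the number of irreducible factors of $\Phi_3$ in case (a), the number of irreducible factors of $\Phi_2$ in case (b), and $0$ in case (c).*

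*In cases (a) and (b), every nonempty open subset of any $\mathbb P^1(K_{S'})$ contains a positive proportion of these points. In case (a), the class of $\mathfrak t$ is equidistributed.*

*Proof.* Put $B=X^{1/(3k)}$ and $\ell=\log B$.

*Case (a).* By (6.2), the condition is $H^2/V^2\le Bw^2$. Apply Theorem 5.1 with $n=3$. For the ideal classes, use (6.1) and split $\mathbb P^1(K_S)$ according to the class of $\mathfrak t_S$.

*Truncation.* For the other cases, let $V_W$ be obtained from $V$ by deleting the primes of norm greater than $W$ from the ideals $\mathfrak m_i$, and then taking the minimum with $W$. Then $V_W$ is a weight and $V_W\le V$. Moreover, $V_W\neq V$ implies $V\gg W$. Define $(UV)_W$ in the same way.

*Case (c).* The condition is $H^2\le B(wUV)^{2/k}$. With $(UV)_W$ in place of $UV$, Lemma 3.2 gives an asymptotic $c_WB$.

Apply Lemma 3.3 to $\Phi_2$ and to $\Phi_3$ separately. It bounds a box by
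$$T^2\min(U^{-1},V^{-2})\le T^2(UV)^{-2/3}.$$
Summing over $T$ gives $O(B(UV)^{-1/6})$, since $k\ge4$. So the boxes with $UV\gg W$ contribute $O(BW^{-1/7})$. Let $W\to\infty$.

*Case (b).* Here $e_2+e_3\le3$, and the condition is $H^2/U\le BwV$. With $V_W$ in place of $V$, Theorem 5.1 applied to $\Phi_2$ gives an asymptotic $c_WB\ell^r$. It also gives the claim about open sets. If $e_3=0$, we are done.

For $e_3\ge1$, it remains to show that the boxes with $Y:=T^2/(UV)\ll B$ and $V\gg W$ contribute
$$O(W^{-1/2}B\ell^r)+o(B\ell^r).$$
Put $J=UV/T=T/Y$. Lemma 3.3 bounds a box by
$$Y/V+YJ^2.\tag{6.3}$$
The terms $Y/V$ have an acceptable sum, and so do the terms $Y\log(2V)/V$ that appear below. We control the second term in each possible signature.

*The signatures $(e_2,e_3)=(0,1),(0,2),(0,3),(1,1)$.* If $J\le T^{-1/10}$, the second term saves a power of $Y$, because $T\gg Y^{1/2}$. This condition holds for large $T$ except in signature $(0,3)$. There, $J>T^{-1/10}$ forces $|\mathfrak d|\ll T^{3/10}$. Lemma 3.4 then gives $T^{3/10+2/9+\epsilon}\ll Y^{3/5}$, since $Y\gg T$.

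*The signature $(1,2)$.* Here $r=1$. Put $I=T^{1/2}/U\gg1$. Lemma 3.3 for $\Phi_3$ alone gives $T^2/V^2=Y/(JI^2)$. Thus the second term of (6.3) may be replaced by
$$Y\min(J^2,\,1/(JI^2)).$$
The parameters $Y,J,I$ determine $T,U,V$, and the sum over dyadic $J$ and $I$ is $O(Y)$. This gives a total of $O(B)$ when $\Phi_3$ is irreducible.

If $\Phi_3$ splits, write $V=V_1V_2$ with $V_1\ge V_2$. Lemma 3.3 for $\Phi_2$ and the first factor gives the further bound $T^2/(UV_1^2)=YV_2/V_1$. The geometric mean of the two bounds is summable over $J$, $I$ and $V_1/V_2$. So the total is again $O(B)$.

*The signature $(2,1)$.* In the quadratic algebra $L$ of $\Phi_2$, write $a-\theta b=\delta z^2$ with $\delta$ squarefree. A box allows $O(T^2/U^2)$ choices of $\delta$ modulo squares of units.

For $v\in S$, write $\delta=\delta_v\nu_v^2$ with $\delta_v$ in a fixed finite set, and let $g_v$ be multiplication by $\nu_v$. Put $g_\mathfrak p=1$ elsewhere. Then $z\in\mathbb P(L)=\mathbb P^1(K)$ satisfies
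$$H_g(z)^2\asymp T/|N\delta\,\mathcal O_S|^{1/2}\asymp U.$$

The map $z\mapsto x$ has degree two and is branched only at the roots of $\Phi_2$. It has good reduction at the primes dividing the cube part $\mathfrak n^3$ of $\Phi_3(a,b)$, since these primes do not divide $\Phi_2(a,b)$. So $z$ lies in at most $2^{\omega(\mathfrak n)}$ classes modulo $\mathfrak n^3$. At $v\in S$, the point $x$ is one of finitely many fixed functions of $g_vz$, each unramified above the root of $\Phi_3$.

The proof of Lemma 3.3 therefore bounds the box by
$$\frac{T^2}{U^2}\,V\log(2V)\Big(1+\frac U{V^3}\Big)\ll\frac{Y\log2V}V+\frac{Y\ell}{JI^3},\qquad I=T^{1/3}/V\gg1.$$
Combined with (6.3), this leaves $Y\min(J^2,\ell/(JI^3))$. Its sum over dyadic $J$ and $I$ is $O(Y\ell^{2/3})$. There are $O(\ell^{r-1})$ ways to divide $U$ among the factors of $\Phi_2$. The total is $O(B\ell^{r-1/3})$, as required. ∎

## 7. Estimates for isomorphism classes

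In this section we sum over twists and complete the proofs of the main theorems.

### 7.1. Curves equipped with a structure

Twisting by $d\in K^\times$ multiplies $\mathfrak t$ by $d$. Hence
$$\operatorname{ht}(E^{(d)})=|\mathfrak s|^6\operatorname{twht}(E),$$
where $\mathfrak s$ is the squarefree part of $d\mathfrak t$. As $d$ runs over $K^\times/K^{\times2}$, the ideal $\mathfrak s$ runs over the squarefree ideals in the class of $\mathfrak t$ in $\mathrm{Cl}_K/2\mathrm{Cl}_K$. Each occurs the same finite number of times.

Counting squarefree ideals, we find $\kappa,\eta>0$, depending only on $K$, such that the number of twists of height at most $X$ is
$$\kappa Y+O(Y^{1-\eta}),\qquad Y=(X/\operatorname{twht}(E))^{1/6}\ge1.\tag{7.1}$$
There are no such twists if $Y<1$. We now sum over the points of each component of $X_G$.

*Non-rational components, and $k\ge3$.* A non-rational component has $O(T^\epsilon)$ points with $H(j)\le T$. This follows from the theorems of Mordell–Weil and Faltings in positive genus, and otherwise the component has no points. Since $\operatorname{twht}\gg H(j)$, the series $\sum\operatorname{twht}(x)^{-1/6}$ converges. For rational components with $k\ge3$ it converges by Proposition 6.1. Dominated convergence in (7.1) gives the contribution
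$$\Big(\kappa\sum_x\operatorname{twht}(x)^{-1/6}+o(1)\Big)X^{1/6}.\tag{7.2}$$

*The case $k=2$.* Proposition 6.2 and partial summation show that the main term of (7.1) contributes $(c+o(1))X^{1/6}(\log X)^{r+1}$ with $c>0$. The error term contributes $O(X^{1/6}(\log X)^r)$.

*The case $k=1$, $e_2=0$.* Sum first over $x$ with $\mathfrak s$ fixed. By Proposition 6.2, including its statement about ideal classes, this gives $(c+o(1))|\mathfrak s|^{-2}X^{1/3}(\log X)^r$. The sum over $\mathfrak s$ is dominated by a convergent series.

*The case $k=1$, $e_2\neq0$.* By (1.1), we have $e_2=1$ and $\mu\in\{1,3\}$. The component is geometrically the $j$-line or $X_0(2)$. These have no nontrivial automorphisms over the $j$-line, so the identification holds over $K$.

We are then counting points on the weighted projective stacks $\mathcal P(4,6)$ and $\mathcal P(2,4)$. The counts are known to be asymptotic to positive multiples of $X^{5/6}$ and $X^{1/2}$ [Ph, Theorem 1.2.1; Da]. The constants $4$ and $27$ only change the archimedean region in those lattice point counts.

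Adding the components proves Theorem 1.1 for $\widetilde N_G$. Likewise, Proposition 6.2 proves Theorem 1.3 for $\widetilde N_G^{\rm tw}$.

### 7.2. Curves admitting a structure

Put $\mathcal G=\mathrm{GL}_2(\mathbb Z/m\mathbb Z)$ and $\Gamma_E=\pm\rho_{E,m}(\mathrm{Gal}_K)$. For a subgroup $G'$ containing $-I$, the number of points of $X_{G'}(K)$ above $j(E)$ is the number of fixed points of $\Gamma_E$ on $\mathcal G/G'$.

The table of these numbers, indexed by conjugacy classes of subgroups, is triangular with nonzero diagonal. So $N_G$ is a fixed rational linear combination of the $\widetilde N_{G'}$ with $-I\in G'\le G$. The same is true of the count of curves with $\Gamma_E$ conjugate to $G$.

Each $\widetilde N_{G'}$ is zero or has an asymptotic of the form proved in §7.1. Also $\widetilde N_{G'}\ll\widetilde N_G$. Thus both counts, divided by $X^a(\log X)^b$, tend to limits. The limit for $N_G$ is positive, because $N_G\ge\widetilde N_G/[\mathcal G:G]$.

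Now suppose that $\det G$ is the cyclotomic image, and consider the curves with $\Gamma_E$ conjugate to $G$. If $(a,b)=(1/6,0)$, apply (7.2) to the corresponding subset of points. This gives a positive constant whenever that subset is nonempty.

Otherwise choose a rational component giving the largest power of the logarithm. Its generic curve has image $G$ up to sign, so the points with smaller image form a thin set. A thin set in $\mathbb P^1(K)$ misses a nonempty open subset of some $\mathbb P^1(K_{S'})$ [Se, Theorem 3.5.3]. This open set carries a positive proportion of the count, by Proposition 6.2 or, for $\mu=1,3$ and $k=1$, by the count with local conditions in [Ph, Theorem 1.1.1]. Theorem 1.1 follows.

The same linear relation expresses $N_G^{\rm tw}$ in terms of the $\widetilde N_{G'}^{\rm tw}$. In cases (a) and (b) of Theorem 1.3, each term either has an asymptotic by Proposition 6.2 or is $o(X^{1/6})$ by the convergence used in (7.2).

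In case (c), a curve $X_{G'}$ of degree $\mu$ over the $j$-line has the same signature as $X_G$. Any other has degree at least $2\mu$, and so has $O(X^{1/\mu})$ points of twist height at most $X$. This is negligible, because $\mu\ge6k-10>3k$. Theorem 1.3 follows.

Finally, we deduce Corollary 1.2 by taking $G$ to be the Borel subgroup. The curves $X_0(m)$ with $m\le4$ have $k=1$ and $\mu=1,3,4,6$, and $X_0(3)$ has one elliptic point. For $5\le m\le9$ we have $k=2$. Among these, only $X_0(5)$ has elliptic points of order two; it has two, with field of definition $\mathbb Q(i)$. Every other $X_0(m)$ has positive genus or $k\ge4$. ∎
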